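# Exact Eigenvalue Sums for Euclidean and Hyperbolic Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the sum of inverse squares of the Dirichlet eigenvalues of an arbitrary right triangle, and likewise for the Neumann eigenvalues. These evaluations are flat limits of exact sum and product formulae for hyperbolic triangles. For every cocompact triangle group, the same formulae yield the Euler–Selberg constant and the logarithmic derivative of the Selberg zeta function at $s=2$. Infinitely many of these Euler–Selberg constants are transcendental. *Subject Classification (AMS 2020)*: 35P05 (Primary), 11M36, 58J52 (Secondary)

## 1. Introduction

### 1.1. Statement of results

Let $T$ be a bounded domain of area $|T|$, with Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and Neumann eigenvalues $0=\mu_0<\mu_1\le\cdots$. In two dimensions, the first convergent sums of integer powers are
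$$\zeta_D(2):=\sum_{n\ge1}\lambda_n^{-2},\qquad \zeta_N(2):=\sum_{n\ge1}\mu_n^{-2}.$$
In 1986, Itzykson, Moussa and Luck [12] used the Riemann map to write the Dirichlet sums as multiple integrals. Such sum rules were developed further in [3, 20, 4, 1].

For a polygon, $\zeta_D(2)$ becomes a fourfold integral of a squared logarithm against Schwarz–Christoffel weights. The only closed evaluations for polygons that we know of concern the integrable ones, whose eigenvalues are themselves explicit. These are the rectangles and the equilateral, hemi-equilateral and right isosceles triangles (see [17]).

**Problem 1.1.1.** *Evaluate $\zeta_D(2)$ and $\zeta_N(2)$ in closed form for non-integrable polygons.*

We solve this problem for all right triangles. Put
$$\ell(x):=\log\frac{\Gamma(x)}{\Gamma(1-x)},\qquad\text{so that}\qquad \ell''(x)=\sum_{n\ge0}\left[\frac1{(n+x)^2}-\frac1{(n+1-x)^2}\right].$$

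**Theorem 1.1.2 (Eigenvalue Sums for Euclidean Triangles).**

(a) *A right triangle with legs $a,b$, hypotenuse $c$ and an acute angle $\pi\theta$ satisfies*
$$\begin{aligned}\zeta_D(2)&=\frac{a^2b^2}{384\pi^2}\left[\ell''(\theta)+\ell''(\tfrac12-\theta)\right]+\frac{a^2b^2}{288}-\frac{c^4}{384},\\ \zeta_N(2)&=\frac{a^2b^2}{384\pi^2}\left[\ell''(\theta)+\ell''(\tfrac12-\theta)\right]-\frac{a^2b^2}{288}+\frac{c^4}{384}.\end{aligned}\tag{1.1.1}$$

(b) *A triangle with arbitrary angles $\pi\theta_1,\pi\theta_2,\pi\theta_3$ satisfies*
$$\zeta_D(2)+\zeta_N(2)=\frac{|T|^2}{48\pi^2}\left[\ell''(\theta_1)+\ell''(\theta_2)+\ell''(\theta_3)\right].\tag{1.1.2}$$

For triangles without a right angle, we do not separate the two terms in Eq. 1.1.2. Remark 3.3.2.1 explains the obstruction.

We derive Theorem 1.1.2 from identities in curvature $-1$. For a compact hyperbolic triangle with angles $\pi\theta_1,\pi\theta_2,\pi\theta_3$, set
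$$\kappa:=1-\theta_1-\theta_2-\theta_3=\frac{|T|}\pi,\qquad \theta_0:=0,\qquad\sigma_j:=\theta_j+\frac\kappa2\quad(0\le j\le3),$$
and define, for $i\in\{1,2,3\}$,
$$\varphi_i:=\ell(\sigma_i)-\ell(\theta_i)-\frac12\sum_{j=0}^3\ell(\sigma_j),\qquad N:=1-\frac2\kappa\sum_{j=0}^3\int_{\theta_j}^{\sigma_j}\ell(x)\,\mathrm dx,\qquad \Omega:=2\gamma_0+\frac14\sum_{j=0}^3\ell'(\sigma_j).$$
Here $\gamma_0$ is Euler's constant. The integrals of $\ell$ are expressible through the Barnes $G$-function.

**Theorem 1.1.3 (Sum and Product Formulae for Hyperbolic Triangles).** *Let $T$ be a compact hyperbolic triangle with sides $a,b,c$ opposite to the angles $\pi\theta_1,\pi\theta_2,\pi\theta_3$.*

(a) *We have*
$$S:=\sum_{n\ge1}\left[\frac1{\lambda_n(\lambda_n+2)}+\frac1{\mu_n(\mu_n+2)}\right]=\frac1{12}+\frac N2-\frac{\varphi_1+\varphi_2+\varphi_3}3+\frac{\kappa\Omega}6.\tag{1.1.3}$$

(b) *The product $R(M):=\prod_{n\ge1}\frac{1+M/\mu_n}{1+M/\lambda_n}$ converges for $M\ge0$, and*
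$$R(2)=\frac{\sinh a\,\sinh b\,\sin\pi\theta_3}{2|T|}.\tag{1.1.4}$$
*If $\theta_3=\frac12$, then in addition*
$$R(6)=R(2)\cosh c.\tag{1.1.5}$$

When $\theta_i=1/m_i$ with integers $m_i$, the double of $T$ is the quotient of the hyperbolic plane by the triangle group of signature $(m_1,m_2,m_3)$. Let $Z(s)=\prod_\gamma\prod_{n\ge0}(1-e^{-(s+n)l_\gamma})$ be its Selberg zeta function, where $\gamma$ runs over the primitive hyperbolic conjugacy classes and $l_\gamma$ is the translation length. The *Euler–Selberg constant* [10] is
$$\gamma(m_1,m_2,m_3):=\lim_{s\to1}\left[\frac{Z'(s)}{Z(s)}-\frac1{s-1}\right].$$

Earlier explicit formulae concern determinants, which correspond to the leading coefficient $Z'(1)$. Freixas i Montplet and von Pippich [7] computed $Z'(1)$ for the modular group. Kalvin computed the determinant of the Laplacian on every doubled triangle [14], and recently the Dirichlet and Neumann determinants separately [15]. For the next coefficient there are general bounds [13], and for congruence groups there is a link with $L$-functions through Zagier's form of the trace formula [21]. We know of no earlier evaluation for a non-arithmetic group.

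**Theorem 1.1.4 (Special Values of Selberg Zeta Functions).** *For $k\in\{1,2\}$ and $\omega_l:=\pi l/m$, put*
$$E_k(m):=\frac1m\sum_{l=1}^{m-1}\left[\frac{(\frac\pi2-\omega_l)\cos((2k-1)\omega_l)+\sin((2k-1)\omega_l)\log(2\sin\omega_l)}{\sin\omega_l}+k-1\right].$$

(a) *Every cocompact triangle group satisfies*
$$\gamma(m_1,m_2,m_3)=1+(1+\kappa)N+\sum_{i=1}^3\left[(\theta_i-1)\varphi_i-E_1(m_i)\right],\tag{1.1.6}$$
$$\frac{Z'(2)}{Z(2)}=1+3\kappa(1+N)-\kappa\Omega+\sum_{i=1}^3\left[(3\theta_i-1)\varphi_i-E_2(m_i)\right].\tag{1.1.7}$$

(b) *For each $m\ge2$, at least one of $\gamma(2m,2m,2m)$ and $\gamma(m,4m,4m)$ is transcendental.*

### 1.2. Notational conventions

- The vertices of $T$ are $e_1,e_2,e_3$, and the angle at $e_i$ is $\pi\theta_i$. The distance function is $d$, and the Laplace–Beltrami operator $\Delta$ is non-positive.
- The letters $z,w$ denote coordinates in the unit disc, with metric $4|\mathrm dz|^2/(1-|z|^2)^2$. We write $\nabla_z^2u:=u_{zz}-\frac{2\bar z}{1-|z|^2}u_z$. Direct differentiation shows that $\nabla^2_zu\,\mathrm dz^2$ is holomorphic whenever $\Delta u=2u$.
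- $Q_\nu$ is the Legendre function of the second kind. In particular,
$$Q_0(\cosh d(z,w))=\log\left|\frac{1-z\bar w}{z-w}\right|,\qquad Q_1(x)=xQ_0(x)-1.$$
- $X$ is the double of a hyperbolic triangle $T$. It is a sphere of area $2\pi\kappa$ with three cone points, and $\langle f\rangle$ is the mean of $f$ over $X$. The spectrum of its Friedrichs Laplacian consists of all the $\lambda_n$ and $\mu_n$.
- The Green's functions of $X$ are normalized by
$$-\Delta G_1=2\pi\delta-\frac1\kappa,\qquad\langle G_1(\cdot,w)\rangle=0,\qquad(2-\Delta)G_2=2\pi\delta .$$
They are symmetric, and bounded away from the diagonal. We put $g_i:=G_1(\cdot,e_i)$.
- Determinants of operators are Fredholm determinants.

### 1.3. Plan of the proof

In §2 we add the Dirichlet and Neumann spectra. The sum $S$ is an integral of the self-energies of $G_1$ and $G_2$. Since $X$ carries no integrable holomorphic quadratic differential, the self-energy of $G_2$ is the sum of a Laplacian and a function with constant Laplacian. Its integral is therefore determined by data at the three vertices. This proves Theorems 1.1.3(a), 1.1.2(b) and 1.1.4.

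In §3 we compare the two spectra. The product $R(M)$ is a determinant of the Dirichlet-to-Neumann map. For $M=2$, and for $M=6$ when there is a right angle, this map differs by an involution from an operator built out of ordinary differential equations on $\partial T$. This proves Theorem 1.1.3(b). Letting the triangle shrink in $R(2)^3/R(6)$ then gives $\zeta_N(2)-\zeta_D(2)$, and hence Theorem 1.1.2(a).

## 2. Self-energies on a doubled triangle

### 2.1. Green's functions with a pole at a vertex

Choose a conformal coordinate $x$ on $X$ that places $e_1,e_2,e_3$ at $0,1,\infty$, and put $x_1=x$, $x_2=1-x$, $x_3=1/x$. Write the metric as $4e^{2\varphi}|\mathrm dx|^2$, so that $\Delta=e^{-2\varphi}\partial_x\partial_{\bar x}$ and $\Delta\varphi=1$.

The first lemma is classical. The differentiation with respect to the angles in the second lemma follows the evaluation of the Liouville action in [22].

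**Lemma 2.1.1 (Conformal Factor at the Vertices).** *We have $\varphi=(\theta_i-1)\log|x_i|+\varphi_i+o(1)$ at $e_i$ for $i\in\{1,2\}$, and $\varphi=(\theta_3+1)\log|x_3|+\varphi_3+o(1)$ at $e_3$. These expansions may be differentiated with respect to the angles and to $\log|x_i|$.*

*Proof.* Place $T$ in the unit disc with $e_1=0$ and $e_2>0$. The Schwarz map from the upper half-plane onto $T$ is
$$z=C\,x^{\theta_1}\frac{{}_2F_1(\sigma_1,1-\sigma_2;1+\theta_1;x)}{{}_2F_1(\sigma_0,\sigma_3;1-\theta_1;x)},\qquad C>0.$$
By the hyperbolic law of cosines,
$$z(1)^2=\tanh^2\frac c2=\frac{\sin\pi\sigma_0\sin\pi\sigma_3}{\sin\pi\sigma_1\sin\pi\sigma_2}.$$
By Gauss's summation formula,
$$z(1)=C\,\frac{\Gamma(1+\theta_1)\Gamma(1-\sigma_1)\Gamma(\sigma_2)}{\Gamma(1-\theta_1)\Gamma(1-\sigma_0)\Gamma(1-\sigma_3)}.$$
The reflection formula now gives $\theta_1C=e^{\varphi_1}$. As $e^\varphi=|\mathrm dz/\mathrm dx|/(1-|z|^2)$, the claims at $e_1$ follow. The others follow by permuting the vertices. ∎

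**Lemma 2.1.2 (Constant Terms at the Vertices).**

(a) *As $x\to0$, we have $G_2(x,e_1)=-\log|x|+\ell'(\theta_1)+2\gamma_0-\Omega+o(1)$.*

(b) *There is a constant $c_0$, independent of $T$, such that $N^*:=N+c_0/\kappa$ satisfies*
$$g_i=-\delta_{ij}\log|x_j|+\frac{\varphi_i+\varphi_j-N^*}\kappa+o(1)\quad\text{at }e_j.\tag{2.1.1}$$

We shall see in §2.3 that $c_0=0$.

*Proof.* (a) Write $\partial_i=\partial/\partial\theta_i$ and $u_i=\partial_i\varphi$. Differentiating $\varphi_{x\bar x}=e^{2\varphi}$ gives $\Delta u_i=2u_i$. By Lemma 2.1.1, $u_i=\delta_{ij}\log|x_j|+\partial_i\varphi_j+o(1)$ at $e_j$. The maximum principle therefore gives $u_i=-G_2(\cdot,e_i)$. It remains to note that $\partial_1\varphi_1=-\ell'(\theta_1)+\frac14\sum_j\ell'(\sigma_j)$.

(b) The function
$$v:=\varphi+(1-\theta_1)\log|x|+(1-\theta_2)\log|1-x|$$
satisfies $\Delta v=1$, $v(0)=\varphi_1$ and $v(1)=\varphi_2$. At infinity, $v=\kappa\log|x|+\varphi_3+o(1)$. Hence $\kappa g_3=v-\langle v\rangle$. This is Eq. 2.1.1 for $i=3$, with $N_3:=\varphi_3+\langle v\rangle$ in place of $N^*$.

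Integrating the equation of $G_2$ gives $\int_Xu_3=-\pi$. Green's formula on large discs gives
$$2\int_Xu_3v=\int_Xv\,\Delta u_3=\int_Xu_3-2\pi(\varphi_3+\kappa\,\partial_3\varphi_3).$$
Now $\partial_3v=u_3$, and $\partial_3$ multiplies the area form by $2u_3$. Therefore
$$\partial_3(\kappa\langle v\rangle)=\frac1{2\pi}\int_Xu_3(1+2v)=-1-\varphi_3-\kappa\,\partial_3\varphi_3,$$
so that $\partial_3(\kappa N_3)=-1-2\varphi_3$.

Permuting the vertices produces constants $N_1,N_2$ with the analogous properties. The symmetry $g_i(e_j)=g_j(e_i)$ forces $N_1=N_2=N_3=:N^*$. From the definition of $N$, we also have $\partial_i(\kappa N)=-1-2\varphi_i$ for each $i$. Thus $\kappa(N^*-N)$ is constant. ∎

### 2.2. Differential equations for the self-energies

Away from the vertices, define the *self-energies*
$$A_k(z):=\lim_{w\to z}\left[G_k(z,w)-Q_{k-1}(\cosh d(z,w))\right],\qquad k\in\{1,2\}.$$
The function $H:=G_2-Q_1(\cosh d)$ is smooth near the diagonal, and it solves $\Delta H=2H$ in each variable. We also need the contraction of its mixed derivatives,
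$$B(z):=\left.\langle\nabla_z,\nabla_w\rangle H\right|_{w=z}=\left.\tfrac12(1-|z|^2)^2(\partial_z\partial_{\bar w}+\partial_{\bar z}\partial_w)H\right|_{w=z}.$$

The case $k=1$ is standard potential theory (cf. [19]). We have $G_1(x,y)=-\log|x-y|+g_3(x)+g_3(y)+\mathrm{const}$. Hence $A_1=\varphi+2g_3+\mathrm{const}$, and
$$\Delta A_1=1+2/\kappa.\tag{2.2.1}$$

**Lemma 2.2.1 (Self-Energies near a Vertex).** *Let $e$ be a vertex with angle $\pi\theta$, and let $t=\tanh\frac12d(\cdot,e)$. As $t\to0$,*
$$A_k=G_k(\cdot,e)+\log(\theta t)+k-1+o(1),\qquad t\,\partial_tA_2=1-\frac1\theta+o(1),$$
$$B=-2\log(\theta t)+\ell'(\theta)+2\gamma_0-\tfrac32+o(1).$$

*Proof.* Take $e=e_1$. The claim for $A_1$ holds because $G_1(x,y)+\log|x-y|$ is continuous at $(0,0)$ and $\varphi+\log|x|=\log(\theta t)+o(1)$.

For $k=2$, we use the coordinate $z$ from Lemma 2.1.1. Thus $|z|=t$, and $\arg z$ is taken modulo $2\pi\theta$. Put
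$$\mathcal D_z:=\frac{1+|z|^2}{1-|z|^2}+z\partial_z.$$
The functions $\mathcal D_zz^{\pm\nu}$ solve $\Delta u=2u$. Their radial factors $t^{\pm\nu}\left(\frac{1+t^2}{1-t^2}\pm\nu\right)$ have Wronskian $2\nu(1-\nu^2)$ with respect to $\log t$. Separation of variables therefore gives a symmetric fundamental solution $G^\theta$ on the cone, bounded at the apex. For $|z|<|w|$ and $y=\log(z/w)$, it reads
$$G^\theta=\operatorname{Re}\mathcal D_z\mathcal D_w\left[f(y)-\frac{\log w}\theta\right],\qquad f(y):=\frac1\theta\sum_{\nu\in\{1/\theta,\,2/\theta,\dots\}}\frac{e^{\nu y}}{\nu(1-\nu^2)}.$$

We have $f-f''=-\log(1-e^{y/\theta})$. It follows that $\tilde f:=f-(\cosh y-1)\log(1-e^y)$ is holomorphic at $y=0$. Partial fractions and this differential equation give
$$\tilde f(0)=\gamma_0+\frac{\ell'(\theta)}2+\frac1{2\theta},\qquad\tilde f(0)-\tilde f''(0)=\log\theta+\frac32.\tag{2.2.2}$$

Now write $G^\theta-Q_1(\cosh d)=K+\operatorname{Re}\mathcal D_z\mathcal D_w\rho$, where
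$$\rho:=\tilde f(y)-\left(\theta^{-1}+\cosh y-1\right)\log w$$
and
$$\begin{aligned}K&:=\operatorname{Re}\mathcal D_z\mathcal D_w\left[\frac{(z-w)^2}{2zw}\log(w-z)\right]-Q_1(\cosh d)\\&=-\frac12+\operatorname{Re}\left[\left(\frac{\bar w}{1-|w|^2}-\frac{\bar z}{1-|z|^2}\right)(z-w)\right]-\cosh d\,\log|1-z\bar w|.\end{aligned}$$
Up to terms of fourth order, $K=-\frac12-|z-w|^2+\operatorname{Re}(z\bar w)$. So $K$ contributes $-\frac12$ to $A_2$ and $\frac32$ to $B$ in the limit.

Up to $O(t^2\log t)$, the function $\rho$ contributes to $A_2$ and $B$ the respective amounts
$$\left.\operatorname{Re}(1+z\partial_z)(1+w\partial_w)\rho\right|_{w=z}=\left(1-\frac1\theta\right)\log t-\frac1\theta+\tilde f(0)-\tilde f''(0),$$
$$\left.\operatorname{Re}\left[z\partial_z+w\partial_w+(z\partial_z)^2+(w\partial_w)^2\right]\rho\right|_{w=z}=-2\log t-\frac1\theta+2\tilde f''(0).$$
The same error bound holds after applying $t\partial_t$.

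It remains to treat $G_2-G^\theta$. This function solves $\Delta u=2u$ in each variable, and the maximum principle shows that it is bounded near $(e,e)$. A bounded solution on a small disc about $e$ expands in the functions $\mathcal D_zz^{n/\theta}$ ($n\ge0$) and their conjugates. Since $1/\theta>1$, there is an $\epsilon>0$ such that, on a smaller disc,
$$|\nabla u|\le C\,t^\epsilon\sup|u|.\tag{2.2.3}$$
Applying Eq. 2.2.3 in each variable shows that $G_2-G^\theta$ contributes $o(1)$ to $B$ and to $t\partial_tA_2$. Its contribution to $A_2$ is
$$G_2(\cdot,e)-G^\theta(\cdot,e)+o(1)=G_2(\cdot,e)+\frac{\log t+1}\theta+o(1).$$
Adding the three contributions and using Eq. 2.2.2 proves the lemma. ∎

**Proposition 2.2.2 (Splitting of the Self-Energy).** *Away from the vertices, $\Phi:=\frac13(A_2-B)$ satisfies*
$$\Delta A_2=6(A_2-\Phi),\qquad\Delta\Phi=1.\tag{2.2.4}$$

*Proof.* We first show that $\nabla_z^2\bar\nabla_w^2G_2=0$. At $w=0$, differentiation gives
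$$\bar\nabla_w^2Q_1(\cosh d)=\frac{(1-|z|^2)^2}{2\bar z^2},$$
and $\nabla_z^2$ sends this function to $3$. By Möbius covariance,
$$\nabla_z^2\bar\nabla_w^2Q_1(\cosh d)=\frac3{(1-z\bar w)^4}.\tag{2.2.5}$$

Fix $w$ away from the vertices. By Eq. 2.2.5, the holomorphic quadratic differential $\nabla_z^2\bar\nabla_w^2G_2\,\mathrm dz^2$ extends across $z=w$. Near $e_i$ it is $O(t^{\epsilon-1})\,\mathrm dz^2=o(|x_i|^{-2})\,\mathrm dx_i^2$, by Eq. 2.2.3 and interior estimates. It thus has at most three poles on the sphere, all simple, and so it vanishes. Consequently $\nabla_z^2\bar\nabla_w^2H=-3/(1-z\bar w)^4$.

The Laplacian of a restriction to the diagonal is the restriction of $\Delta_z+\Delta_w+2\langle\nabla_z,\nabla_w\rangle$. This gives $\Delta A_2=4A_2+2B$, which is the first identity.

In curvature $-1$, the rough Laplacian of $\nabla u$ is $\nabla\Delta u-\nabla u$. Hence
$$\Delta B=2B+2\left.\langle\operatorname{Hess}_z,\operatorname{Hess}_w\rangle H\right|_{w=z}.$$
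The trace parts of the two Hessians contract to $\frac12\Delta_z\Delta_wH=2A_2$. The trace-free parts contract to
$$\tfrac12(1-|z|^2)^4\operatorname{Re}\nabla_z^2\bar\nabla_w^2H=-\tfrac32.$$
So $\Delta B=4A_2+2B-3$, and the second identity follows. ∎

*Remark 2.2.2.1.* By Eq. 2.2.4, the function $A_2-\Phi-\frac16$ is annihilated by $\Delta-6$. For the congruence groups $\varGamma_0(1),\dots,\varGamma_0(4)$, Zhou [23, §3.3] obtained this splitting of the self-energy into a logarithmic part and a solution of $\Delta u=6u$. A formula for $G_2$ in quadratures, valid for arbitrary cone angles, was given by Menotti and Vajente [18]. □

### 2.3. The sum formula and its flat limit

Given a Euclidean triangle $T_0$ with $e_3$ at the origin, let $T_\varepsilon$ be the hyperbolic triangle represented by $\varepsilon T_0$ in the Beltrami–Klein model. Its angle at $e_3$ equals that of $T_0$, and its other angles converge to those of $T_0$. Its metric is $1+O(\varepsilon^2)$ times the Euclidean one, in the sense of quadratic forms. By the min–max principle,
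$$\varepsilon^2\lambda_n(T_\varepsilon)=\lambda_n(T_0)\left(1+O(\varepsilon^2)\right),\qquad\varepsilon^2\mu_n(T_\varepsilon)=\mu_n(T_0)\left(1+O(\varepsilon^2)\right),\tag{2.3.1}$$
uniformly in $n$.

*Proof of Theorems 1.1.3(a) and 1.1.2(b).* The kernel $\frac1{2\pi}\left(G_1-G_2+\frac1{2\kappa}\right)$ is continuous and positive semi-definite. Its non-zero eigenvalues are $2/[\lambda(\lambda+2)]$, where $\lambda$ runs over the non-zero spectrum of $X$. Since $Q_0-Q_1\to1$ on the diagonal, Mercer's theorem gives
$$2S=\tfrac12+\kappa+\kappa\langle A_1-A_2\rangle.\tag{2.3.2}$$

Integrate the first identity in Eq. 2.2.4 over $X$. By Lemma 2.2.1, the boundary term at $e_i$ is $2\pi(1-\theta_i)$. Hence
$$6\kappa\langle A_2-\Phi\rangle=2+\kappa.\tag{2.3.3}$$

The function $A_1-\Phi-\frac23(g_1+g_2+g_3)$ is harmonic away from the vertices, by Eqs. 2.2.1 and 2.2.4. At $e_i$, Lemma 2.2.1 gives
$$A_1-\Phi=g_i-\tfrac13G_2(\cdot,e_i)+\tfrac13\left[\ell'(\theta_i)+2\gamma_0\right]-\tfrac56+o(1).$$
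So our harmonic function is bounded, and therefore equals its mean $\langle A_1-\Phi\rangle$. Evaluating it at $e_1$ by Lemma 2.1.2, we obtain
$$\kappa\langle A_1-\Phi\rangle=N^*-\tfrac23(\varphi_1+\varphi_2+\varphi_3)+\tfrac13\kappa\Omega-\tfrac56\kappa.\tag{2.3.4}$$
Eqs. 2.3.2–2.3.4 show that $S=S_0+c_0/(2\kappa)$, where $S_0$ is the right-hand side of Eq. 1.1.3.

With $h=\kappa/2$, we can rearrange $S_0$ as
$$\begin{aligned}S_0={}&\frac7{12}+\frac{2\gamma_0h}3+\frac{h\,\ell'(h)}{12}+\frac{\ell(h)}2-\frac1{2h}\int_0^h\ell\\&+\sum_{i=1}^3\left[\frac{h\,\ell'(\theta_i+h)}{12}+\frac{\ell(\theta_i+h)}6+\frac{\ell(\theta_i)}3-\frac1{2h}\int_{\theta_i}^{\theta_i+h}\ell\right].\end{aligned}$$
Apply this to $T_\varepsilon$, for which $h\sim\varepsilon^2|T_0|/(2\pi)$. Since $\ell(x)=-\log x-2\gamma_0x+O(x^3)$, the first line is $O(h^3)$. By Taylor's formula, the $i$-th bracket is $\frac1{12}h^2\ell''(\theta_i)+O(h^3)$.

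On the other hand, Eq. 2.3.1 shows that $\varepsilon^{-4}S$ tends to the value of $\zeta_D(2)+\zeta_N(2)$ for $T_0$. Comparison forces $c_0=0$, which proves Eq. 1.1.3. The terms of order $\varepsilon^4$ then give Eq. 1.1.2. ∎

### 2.4. Selberg zeta functions of triangle groups

*Proof of Theorem 1.1.4.* (a) The function $A_1-\sum_i(1-\theta_i)g_i$ is harmonic away from the vertices, and $A_1=g_i+\theta_i\log|x_i|+\varphi_i+o(1)$ at $e_i$. So this function is bounded, hence constant. Evaluating it at $e_1$ by Eq. 2.1.1 gives
$$\kappa\langle A_1\rangle=(1+\kappa)N+\sum_{i=1}^3(\theta_i-1)\varphi_i.\tag{2.4.1}$$

For $s>1$, put $A_s(z):=\sum_{\gamma\ne1}Q_{s-1}(\cosh d(z,\gamma z))$, where the sum runs over the triangle group. At $s=2$ this agrees with our earlier definition. Unfolding over conjugacy classes, as in the resolvent form of the Selberg trace formula [11, Chap. 10], gives
$$(2s-1)\kappa\langle A_s\rangle=\frac{Z'(s)}{Z(s)}+\sum_{i=1}^3\frac{2s-1}{m_i}\sum_{l=1}^{m_i-1}\int_1^\infty Q_{s-1}\left(1+2(u^2-1)\sin^2\frac{\pi l}{m_i}\right)\mathrm du.$$
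For $s\in\{1,2\}$ these integrals are elementary, because
$$Q_0\left(1+2(u^2-1)\sin^2\omega\right)=\frac12\log\frac{u^2+\cot^2\omega}{u^2-1}.$$
Integration by parts shows that the $i$-th term equals $E_s(m_i)$.

At $s=2$, Eqs. 1.1.3, 2.3.2 and 2.4.1 evaluate $\kappa\langle A_2\rangle$, and Eq. 1.1.7 follows. As $s\to1$, the resolvent identity gives
$$\kappa\langle A_s\rangle=\frac1{s(s-1)}+\kappa\langle A_1\rangle+o(1).$$
Since $\frac{2s-1}{s(s-1)}=\frac1{s-1}+\frac1s$, we obtain Eq. 1.1.6.

(b) Put $\theta=1/(4m)$. Both signatures have $\kappa=1-6\theta$. Let $\varphi_1=\varphi_2=\varphi_3$ and $N$ belong to $(2m,2m,2m)$, and let $\tilde\varphi_i$ and $\tilde N$ belong to $(m,4m,4m)$. The duplication formula reads
$$\ell(\tfrac12-x)=-\ell(\tfrac12+x)=\ell(x)-\ell(2x)-(1-4x)\log2.$$
Together with its integral, it gives
$$\tilde\varphi_1-\varphi_1=(1-8\theta)\log2,\qquad\tilde\varphi_2-\varphi_1=\tilde\varphi_3-\varphi_1=(4\theta-1)\log2,\qquad N-\tilde N=4\theta\log2.$$
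Moreover, $E_1(m)=\frac{\log m}m+\pi C(m)$, where $C(m):=\frac1m\sum_{l=1}^{m-1}\left(\frac12-\frac lm\right)\cot\frac{\pi l}m$ is algebraic. Substituting into Eq. 1.1.6, we find
$$\gamma(2m,2m,2m)-\gamma(m,4m,4m)=\left(\frac1m-1\right)\log2+\pi\left[C(m)-3C(2m)+2C(4m)\right].$$
By Baker's theorem [2, Theorem 2.1], the numbers $1$, $\log2$ and $\pi i$ are linearly independent over $\overline{\mathbb Q}$. The difference above is therefore transcendental. ∎

## 3. Product formulae and their applications

In §§3.1–3.3, $T$ is a hyperbolic triangle with perimeter $p$. We orient $\partial T$ positively and parametrize it by arc length $s$. We write $\mathcal H=H^{1/2}(\partial T;\mathbb C)$ and $\mathcal H'=H^{-1/2}(\partial T;\mathbb C)$. The operator $\Pi$ sends a function to its mean over $\partial T$.

### 3.1. The Dirichlet-to-Neumann determinant

For $M\ge0$, let $\mathcal P_M:\mathcal H\to L^2(T)$ extend boundary data to a solution of $\Delta u=Mu$. Let $\Lambda_M:\mathcal H\to\mathcal H'$ be the outward normal derivative of that extension. The operator $\Lambda_*:=\Lambda_0+\Pi$ is invertible.

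**Lemma 3.1.1 (Eigenvalue Product as a Determinant).** *For $M>0$, the operator $\Lambda_M-\Lambda_*$ is of trace class, the product $R(M)$ converges, and*
$$\det(\Lambda_*^{-1}\Lambda_M)=\frac{M|T|}pR(M).\tag{3.1.1}$$

*Proof.* Let $\chi$ map $T$ conformally onto the unit disc. The function $\sum_n|\chi|^{2n}/n=-\log(1-|\chi|^2)$ is integrable on $T$, so $\mathcal P_0$ is Hilbert–Schmidt. The same then holds for $\mathcal P_M=(1-M\Delta_D^{-1})^{-1}\mathcal P_0$. Green's formula gives
$$\Lambda_M-\Lambda_0=M\mathcal P_0^*\mathcal P_M,\qquad\partial_M\Lambda_M=\mathcal P_M^*\mathcal P_M,$$
$$\mathcal P_M\Lambda_M^{-1}\mathcal P_M^*=(M-\Delta_N)^{-1}-(M-\Delta_D)^{-1}=:\mathcal K_M.$$
These operators are all of trace class, and $\partial_M\log\det(\Lambda_*^{-1}\Lambda_M)=\operatorname{tr}\mathcal K_M$.

By Ky Fan's principle, the sum
$$\sum_{n=1}^r\left(\frac1{\mu_{n-1}+M}-\frac1{\lambda_n+M}\right)$$
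lies between the traces of $\mathcal K_M$ over the first $r$ Dirichlet eigenfunctions and over the first $r$ Neumann eigenfunctions. It therefore tends to $\operatorname{tr}\mathcal K_M$. Its terms are non-negative, so we may integrate termwise in $M$. This shows that $R(M)$ converges, and that the determinant is a constant multiple of $MR(M)$.

Finally, $\Lambda_*^{-1}\Lambda_0=1-\Pi$. By first-order perturbation theory, the determinant is asymptotic to $M|T|/p$ as $M\to0$, which fixes the constant. ∎

### 3.2. Two differential systems on the boundary

From now on $M=k(k-1)$, where **either $k=2$, or $k=3$ and $\theta_3=\frac12$**.

On the unit tangent bundle, let $\mathsf X$ and $\mathsf Y$ be the horizontal derivatives along a unit vector and along its rotation by $\pi/2$. Put $\mathsf L=\frac12(\mathsf X+i\mathsf Y)$ and $\mathsf R=\frac12(\mathsf X-i\mathsf Y)$. For a solution of $\Delta u=Mu$, these Maass operators obey the standard relation
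$$\mathsf R\mathsf L^ju=\alpha_j\mathsf L^{j-1}u,\qquad\alpha_j:=\tfrac14(k-j)(k+j-1),\qquad j\ge1.\tag{3.2.1}$$

Let $\mathcal W$ be the space of solutions on the whole hyperbolic plane that satisfy $\mathsf L^ku=0$. Since $\alpha_k=0$, the tensor $\mathsf L^ku$ is always an antiholomorphic $k$-differential on the disc, so its rotation weights are at most $-k$. Hence $\mathcal W$ contains the regular separated solution of weight $n$ for every $n>-k$.

The space $V:=\mathcal W\cap\overline{\mathcal W}$ is spanned by the separated solutions with $|n|<k$, and has dimension $2k-1$. In the hyperboloid model, it consists of the linear forms if $k=2$, and of the trace-free quadratic forms if $k=3$.

For $u\in\mathcal W$, evaluate $F_j=\mathsf L^ju$ on the unit tangent of $\partial T$. By Eq. 3.2.1, on each side we have
$$F_j'=F_{j+1}+\alpha_jF_{j-1}\quad(1\le j<k),\qquad F_k=0.\tag{3.2.2}$$
At a vertex $e$ with exterior angle $\beta$, rotation of the tangent shows that the *jumps*
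$$F_j^{\mathrm{out}}(e)-e^{-ij\beta}F_j^{\mathrm{in}}(e)\tag{3.2.3}$$
vanish. For $0\le j<k$, call the pair $(e,j)$ *resonant* if $\sin j\beta=0$. Under our hypothesis there are exactly $2k-1$ non-resonant pairs.

**Lemma 3.2.1 (Interpolation at the Vertices).** *The values $\mathsf L^jv(e)$ at the non-resonant pairs define an isomorphism $V\to\mathbb C^{2k-1}$. The same holds with $\mathsf R$ in place of $\mathsf L$.*

*Proof.* For $v\in V$, the tensor $\mathsf L^{k-1}v$ is a holomorphic section $P(z)\,\partial_z^{\otimes(k-1)}$. The rotation weights show that $\deg P\le2k-2$, and Eq. 3.2.1 shows that $P$ determines $v$. Suppose that all the stated values vanish.

If $k=2$, then $P$ has three zeros, so $P=0$.

If $k=3$, then $\mathsf Lv$ is a non-zero multiple of the covariant derivative of $P$. Place $e_3$ at the origin. Then $P=C(z-e_1)^2(z-e_2)^2$ and $0=P'(0)=-2Ce_1e_2(e_1+e_2)$, so $C=0$.

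The last assertion follows by complex conjugation. ∎

Let $\mathcal S^+$ be the direct sum, over the three sides, of the spaces of solutions $(F_0,\dots,F_{k-1})$ of Eq. 3.2.2 with $F_0'=2F_1$. Define $\mathcal S^-$ in the same way from the solutions $(F_1,\dots,F_{k-1})$ with $F_0=0$.

Both systems are trace-free. Initial values at any point of each side therefore define the same volume form on $\mathcal S^\pm$. Let $d^\pm$ be the absolute determinant of the map that sends an element of $\mathcal S^\pm$ to its jumps. Equivalently,
$$d^\pm=|\det(1-\mathcal M^\pm)|,$$
where $\mathcal M^\pm$ is the monodromy around $\partial T$ for continuation with vanishing jumps.

**Proposition 3.2.2 (Ratio of Monodromy Determinants).** *We have $d^\pm\ne0$. Put $D:=\sinh a\sinh b\sin\pi\theta_3$. Then $d^+/d^-=D$ for $k=2$, and $d^+/d^-=c_1D\cosh c$ for $k=3$, where $c_1>0$ is an absolute constant.*

*Proof.* Define $\iota^\pm:V\to\mathcal S^\pm$ by $F_j=\mathsf L^jv\pm\mathsf R^jv$. Thus $\iota^+v$ has $F_0=2v$, and $\iota^-v$ has $F_1=i\mathsf Yv$.

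The jumps of $\iota^\pm v$ are $\pm2i\sin(j\beta)\,(\mathsf R^jv)^{\mathrm{in}}$. They vanish at the resonant pairs. At the non-resonant pairs they give, by Lemma 3.2.1, an isomorphism that is the same for both systems up to sign.

Let $r^\pm$ denote the resonant jumps on $\mathcal S^\pm$. Block triangularity then gives
$$d^\pm=d_0\,\frac{|\det(r^\pm,\xi^\pm)|}{|\det(\xi^\pm\iota^\pm)|},\tag{3.2.4}$$
with a common factor $d_0\neq0$. Here $\xi^\pm:\mathcal S^\pm\to\mathbb C^{2k-1}$ is any linear map for which $\xi^\pm\iota^\pm$ is invertible. We evaluate Eq. 3.2.4 in the hyperboloid model.

*The case $k=2$.* Let $\xi^+$ record $F_0$ at the start of each side. Then $(r^+,\xi^+)$ is unimodularly equivalent to recording $F_0$ at both ends of each side. Since $F_0''=F_0$, we get
$$|\det(r^+,\xi^+)|=8\sinh a\sinh b\sinh c,\qquad|\det(\xi^+\iota^+)|=8|\det(e_1,e_2,e_3)|=8D.$$
In $\mathcal S^-$, the function $F_1$ is constant on each side, and there are no resonant jumps. Take $\xi^-$ to be the identity. Then $|\det(\xi^-\iota^-)|$ is the absolute determinant of the three unit normals, which is $D^2/(\sinh a\sinh b\sinh c)$. Eq. 3.2.4 now gives $d^+/d^-=D$.

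*The case $k=3$.* We write $\doteq$ for equality up to a positive absolute constant. Take
$$e_3=(1,0,0),\qquad e_1=(\cosh b,\sinh b,0),\qquad e_2=(\cosh a,0,\sinh a).$$
Then $\cosh c=\cosh a\cosh b$, and a unit normal to the hypotenuse is
$$\mathbf n=(\sinh a\sinh b,\ \sinh a\cosh b,\ \cosh a\sinh b)/\sinh c.$$
The elements of $V$ are the symmetric bilinear forms $q=(q_{ij})_{0\le i,j\le2}$ with $q_{00}=q_{11}+q_{22}$.

In $\mathcal S^+$ we have $F_0'''=4F_0'$. So $F_0$ on the hypotenuse comes from a symmetric bilinear form $\hat q$ on the span of $e_1,e_2$. Let $\xi^+$ record the following five numbers:

- the 2-jet of $F_0$ at $e_3$ along $e_3e_1$;
- the first derivative of $F_0$ at $e_3$ along $e_3e_2$;
- the value $\hat q(e_1,e_2)$.

The jumps at $(e_3,0)$ and $(e_3,2)$ complete the 2-jet along $e_3e_2$. The jumps at $(e_1,0)$ and $(e_2,0)$ then supply $\hat q(e_1,e_1)$ and $\hat q(e_2,e_2)$. Hence $|\det(r^+,\xi^+)|\doteq\sinh^3c$.

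On $V$, the first four numbers determine every $q_{ij}$ except $q_{12}$, with a constant Jacobian. The coefficient of $q_{12}$ in $q(e_1,e_2)$ is $D$. Hence $|\det(\xi^+\iota^+)|\doteq D$.

In $\mathcal S^-$ we have $F_1''=F_1$. Let $\xi^-$ record the following five numbers:

- the 1-jet of $F_1$ at $e_3$ along $e_3e_1$;
- the value of $F_1$ at $e_3$ on $e_3e_2$;
- the values of $F_1$ at both ends of the hypotenuse.

The only resonant jump is at $(e_3,2)$, and it completes the 1-jet along $e_3e_2$. Hence $|\det(r^-,\xi^-)|\doteq\sinh c$.

On $V$, the first three numbers are constant multiples of $q_{02}$, $q_{12}$ and $q_{01}$. When these vanish, the last two are constant multiples of
$$q(e_1,\mathbf n)=(2q_{11}+q_{22})\frac{D\cosh b}{\sinh c},\qquad q(e_2,\mathbf n)=(q_{11}+2q_{22})\frac{D\cosh a}{\sinh c}.$$
Hence $|\det(\xi^-\iota^-)|\doteq D^2\cosh c/\sinh^2c$. Eq. 3.2.4 now gives $d^+/d^-\doteq D\cosh c$. ∎

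### 3.3. An involution on boundary data

On a simply connected domain, $\Lambda_0$ is the product of the tangential derivative and harmonic conjugation. This factorization is related to the known formulae for its regularized determinant [5, 9, 16]. We now construct an analogue for $\Lambda_M$.

Given $u\in L^2(\partial T)$, put $F_0=u$. Since $d^-\ne0$, Eq. 3.2.2 has a unique solution $(F_1,\dots,F_{k-1})$ with vanishing jumps. Write $\mathcal Fu:=F_1$, and define operators $\mathcal H\to\mathcal H'$ by
$$\Theta:=-i(\partial_s-2\mathcal F),\qquad\Theta_*:=-i\partial_s+\Pi.$$
The operator $\Theta_*^{-1}\mathcal F$ maps $L^2$ boundedly into the continuous, piecewise $H^2$ functions. The inclusion of that space in $\mathcal H$ is of trace class, so $\Theta-\Theta_*$ is of trace class.

**Proposition 3.3.1 (Conjugation Operator).** *Both $J:=\Lambda_M^{-1}\Theta$ and $J_*:=\Lambda_*^{-1}\Theta_*$ are involutions of $\mathcal H$.*

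*Proof.* The operator $J_*$ fixes constants. By the Cauchy–Riemann equations, it acts as $+1$ on holomorphic data of mean zero and as $-1$ on antiholomorphic data of mean zero. So $J_*^2=1$.

Let $u\in\mathcal W$. By uniqueness, $\mathcal Fu=\mathsf Lu$. Hence $\Theta u=-\mathsf Yu=\Lambda_Mu$, that is, $Ju=u$.

Let $\mathcal W_0\subset\mathcal W$ be the subspace on which $\mathsf L^ju(e)=0$ at every non-resonant pair. For $u\in\mathcal W_0$, the conjugates $\overline{\mathsf L^ju}$ solve Eq. 3.2.2 with $F_0=\bar u$. Their jumps vanish too, because at each pair either the value is zero or $e^{-ij\beta}$ is real. Hence $\mathcal F\bar u=\overline{\mathcal Fu}$, and
$$\Theta\bar u=-\overline{\Theta u}=-\Lambda_M\bar u.$$
Thus $J=-1$ on $\overline{\mathcal W_0}$.

By Lemma 3.2.1, $\mathcal W=V\oplus\mathcal W_0$. So $\mathcal W+\overline{\mathcal W_0}=\mathcal W+\overline{\mathcal W}$, and $J^2=1$ on this space.

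It remains to show that this space, which contains all regular separated solutions, is dense in $\mathcal H$. Suppose that $f\in\mathcal H'$ annihilates it. By the addition theorem, the single-layer potential of $f$ with kernel $Q_{k-1}(\cosh d)$ vanishes outside a large disc. By analyticity it vanishes outside $T$. Its trace on $\partial T$ is then zero, so it vanishes in $T$ as well. Therefore $f=0$. ∎

The next lemma is a determinant formula of Gelfand–Yaglom type (cf. [6]).

**Lemma 3.3.2 (A One-Dimensional Determinant).** *We have $|\det(\Theta_*^{-1}\Theta)|=d^+/(p\,d^-)$.*

*Proof.* Fix $\epsilon>0$, and put $\Theta_\tau:=\partial_s-\epsilon-2\tau\mathcal F$. Solving $\Theta_\tau F_0=f$ amounts to solving Eq. 3.2.2 together with
$$F_0'=\epsilon F_0+2\tau F_1+f,$$
with vanishing jumps. Let $\mathcal M_\tau(s)$ be the monodromy of the homogeneous system, based at $s$.

For small $\tau$, the trace-class operator $\mathcal F\Theta_\tau^{-1}$ sends $f$ to $F_1$. Its kernel is the $(1,0)$ entry of the Green's matrix of the system. The two one-sided limits of that matrix on the diagonal are $(1-\mathcal M_\tau(s))^{-1}$ and $\mathcal M_\tau(s)(1-\mathcal M_\tau(s))^{-1}$. They differ by the identity, so the $(1,0)$ entry is continuous across the diagonal. The trace is therefore the integral of this entry over the diagonal [8, Chap. III, §10]. This gives
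$$\begin{aligned}\partial_\tau\log\det(\Theta_0^{-1}\Theta_\tau)&=-2\oint_{\partial T}\left[\mathcal M_\tau(s)(1-\mathcal M_\tau(s))^{-1}\right]_{1,0}\mathrm ds\\&=\partial_\tau\log\det(1-\mathcal M_\tau),\end{aligned}$$
where the last step is Duhamel's formula.

At $\tau=0$ the system is block triangular. Both determinants are entire in $\tau$, so
$$\det(\Theta_0^{-1}\Theta_1)=\frac{\det(1-\mathcal M_1)}{(1-e^{\epsilon p})\det(1-\mathcal M^-)}.$$
Multiply by $\det\left((\Theta_0+i\Pi)^{-1}\Theta_0\right)=-\epsilon/(i-\epsilon)$ and let $\epsilon\to0$. Since $\mathcal M_1\to\mathcal M^+$, the claim follows. ∎

*Proof of Theorem 1.1.3(b).* The operator $J_*J$ differs from the identity by a trace-class operator. It is conjugate to its inverse $JJ_*$, so
$$\pm1=\det(J_*J)=\frac{\det(\Theta_*^{-1}\Theta)}{\det(\Lambda_*^{-1}\Lambda_M)}.$$
Lemmata 3.1.1 and 3.3.2 now give $M|T|R(M)=d^+/d^-$. By Proposition 3.2.2, this proves Eq. 1.1.4.

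For right triangles it also gives $R(6)=\frac13c_1R(2)\cosh c$. To find $c_1$, consider the absolutely convergent series
$$\log\frac{R(2)^3}{R(6)}=\sum_{n\ge1}\Psi(\mu_n)-\sum_{n\ge1}\Psi(\lambda_n),\tag{3.3.1}$$
where
$$\Psi(\lambda):=\log\frac{(1+2/\lambda)^3}{1+6/\lambda}=\frac{12}{\lambda^2}+O(\lambda^{-3}).$$
For the triangles $T_\varepsilon$ of §2.3, this series tends to $0$ by Eq. 2.3.1. At the same time $R(2)\to1$ by Eq. 1.1.4, and $\cosh c\to1$. Hence $c_1=3$, which proves Eq. 1.1.5. ∎

*Remark 3.3.2.1.* If $k=3$ and no angle is right, there are six non-resonant pairs, whereas $\dim V=5$. Lemma 3.2.1 then fails, and our argument does not evaluate $R(6)$. □

### 3.4. Euclidean right triangles

*Proof of Theorem 1.1.2(a).* For a hyperbolic right triangle with legs $a,b$, put
$$\eta:=\tanh\frac a2\tanh\frac b2=\tan\frac{|T|}2.$$
Eqs. 1.1.4 and 1.1.5 give
$$\frac{R(2)^3}{R(6)}=\frac{(\eta/\arctan\eta)^2}{\left(1-\tanh^4\frac a2\right)\left(1-\tanh^4\frac b2\right)}=1+\frac{a^4+b^4}{16}+\frac{a^2b^2}{24}+O(a^6+b^6).$$

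Now let $T_0$ be a Euclidean right triangle with legs $a,b$ and hypotenuse $c$. The legs of $T_\varepsilon$ are asymptotic to $\varepsilon a$ and $\varepsilon b$. Divide Eq. 3.3.1 for $T_\varepsilon$ by $12\varepsilon^4$, and let $\varepsilon\to0$. By Eq. 2.3.1, we obtain
$$\zeta_N(2)-\zeta_D(2)=\frac{a^4+b^4}{192}+\frac{a^2b^2}{288}=\frac{c^4}{192}-\frac{a^2b^2}{144}.\tag{3.4.1}$$
Since $|T_0|=ab/2$ and $\ell''(\frac12)=0$, Eqs. 1.1.2 and 3.4.1 combine into Eq. 1.1.1. ∎

For rational $\theta$, Eq. 1.1.1 reduces to values of Dirichlet $L$-functions. Table 1 lists four cases, where $L_{-d}$ is the $L$-function of the quadratic character of discriminant $-d$. In particular, $L_{-4}(2)$ is Catalan's constant. The first two triangles are integrable, and their entries agree with direct summation over the known spectra. The last two are not integrable.

**Table 1.** Some right triangles with hypotenuse $1$

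| Smallest angle | $\zeta_D(2)$ | $\zeta_N(2)-\zeta_D(2)$ |
|---|---|---|
| $\pi/4$ | $\dfrac{L_{-4}(2)}{48\pi^2}-\dfrac1{576}$ | $\dfrac1{288}$ |
| $\pi/6$ | $\dfrac{27L_{-3}(2)}{1024\pi^2}-\dfrac1{512}$ | $\dfrac1{256}$ |
| $\pi/8$ | $\dfrac{L_{-8}(2)}{48\pi^2}-\dfrac5{2304}$ | $\dfrac5{1152}$ |
| $\pi/12$ | $\dfrac{5L_{-4}(2)}{192\pi^2}-\dfrac{11}{4608}$ | $\dfrac{11}{2304}$ |
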